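# A one-page proof of the comparison principle for absolutely minimizing functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Crandall, Julin and Smart proved the comparison principle for absolute sub- and superminimizers of $\|H(Du)\|_{L^\infty}$ when $H$ is a general convex Hamiltonian. We prove their theorem directly from the definition, using three explicit competitors and the chain rule. The same proof applies to Hamiltonians $H(x,p)$ that are only measurable and need not be convex or coercive.

## 1. Introduction

### The theorem

Let $H:\mathbb R^n\to\mathbb R$ satisfy

$$
H\text{ is convex},\qquad H(0)=\min H=0,\qquad H^{-1}(0)\text{ is bounded and has empty interior.}\tag{H}
$$

For an open set $V$ and a locally Lipschitz function $f$ on $V$, write

$$
F(f,V)=\|H(Df)\|_{L^\infty(V)},\qquad F(f,\emptyset)=0 .
$$

Let $U\subset\mathbb R^n$ be open. We write $V\Subset U$ if $\overline V$ is a compact subset of $U$. As in [1, Definition 2.2], a function $u\in\mathrm{Lip}_{\rm loc}(U)$ is *absolutely subminimizing* if

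$$
F(u,V)\le F(z,V)
$$

whenever $V\Subset U$ is open and $z\in \mathrm{Lip}_{\rm loc}(V)\cap C(\overline V)$ satisfies $z=u$ on $\partial V$ and $z\le u$ in $V$. It is *absolutely superminimizing* if the same holds with $z\ge u$ in place of $z\le u$. We call an application of either property *testing $u$ against $z$ on $V$*. Both properties are preserved by adding a constant to $u$.

**Theorem 1** ([1, Theorem 2.1]). *Assume* (H), *and let $U$ be bounded. Let $u,v\in C(\overline U)$, with $u$ absolutely subminimizing and $v$ absolutely superminimizing in $U$. Then*

$$
u-v\le \max_{\partial U}\,(u-v)\quad\text{in }U. \tag{1}
$$

In particular, an absolute minimizer in the sense of Aronsson [3] is determined by its boundary values.

### Previous proofs

For $H(p)=|p|$, uniqueness is due to Jensen [10], who used viscosity solutions of the infinity Laplace equation. Other proofs, some covering general norms, were given in [5, 4, 7], and by Peres, Schramm, Sheffield and Wilson [15] using tug-of-war games. Jensen, Wang and Yu [11] treated convex $H\in C^2$.

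For norms, the simplest proof I know is that of Armstrong and Smart [2]. It starts from comparison with cones [6], shows that maxima and minima over small balls satisfy finite difference inequalities, and then applies a discrete comparison argument of Le Gruyer [13].

Theorem 1 was proved by Armstrong, Crandall, Julin and Smart [1], who extended the scheme of [2]. Their proof uses generalized cones, the Hopf–Lax flow and its convexity in time, and the converse implication from this convexity to subminimality. It also needs a patching construction and a stationary point lemma.

Miao, Wang and Zhou [14] extended that method to lower semicontinuous $H(x,p)$ that are convex and uniformly coercive in $p$. Measurable dependence on $x$ was treated for quadratic forms in [12] and for Finsler structures in [8]. To my knowledge, [1] and [14] contain the only previous proofs of Theorem 1 in full generality.

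### What is new

Section 2 proves Theorem 1 without any of this machinery. It uses no cones, differential equation, Legendre transform, regularization or difference scheme, and it quotes no result about absolute minimizers. Apart from elementary convexity, it needs only the standard calculus of Lipschitz functions. Even for $H(p)=|p|$, it bypasses all three stages of the argument in [2].

The new idea is to consider the energy $k(s)$ on the superlevel sets $\{u-v>s\}$, and to show with one explicit competitor that $\sup_{s>0}s\,k(s)^2$ cannot be positive.

Two ingredients have precedents. Shrinking a gradient, or changing the dependent variable, to gain a strict inequality is a classical device in comparison proofs; examples are the Kruzhkov transform and the arguments of [9, 10]. The use of a direction orthogonal to $H^{-1}(0)$ in the last step comes from [1, Lemma 5.2].

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 observes that the same proof extends the comparison theorem of [14] to measurable Hamiltonians that need not be convex or coercive. Section 4 recovers the exterior-domain version of Theorem 1 given in [1, Remark 5.4]. The characterizations of subminimality in [1, Theorem 4.8] are neither used nor reproved.

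## 2. Proof of Theorem 1

By (H), the function $H$ is continuous and nonnegative, and

$$
H(\theta p)\le\theta H(p)\qquad\text{for }0\le\theta\le1,\ p\in\mathbb R^n. \tag{2}
$$

The convex set $H^{-1}(0)$ contains $0$ and has empty interior, so it lies in a hyperplane through $0$. Thus there is a unit vector $\xi$ such that

$$
H(p)=0\ \Longrightarrow\ \xi\cdot p=0. \tag{3}
$$

Since we may add a constant to $v$, it suffices to prove that $u<v$ on $\partial U$ implies $u\le v$ in $U$. Adding a common constant to $u$ and $v$, we may also assume that $-M\le v\le0$ for some $M>0$. Put

$$
w=u-v,\qquad V_s=\{x\in U: w(x)>s\}\quad(s\ge0).
$$

Since $w<0$ on $\partial U$, we have $V_s\subset V_0\Subset U$. We must show that $V_0$ is empty.

**Step 1. The energies of $u$ and $v$ agree on each $V_s$.** Testing $u$ against $v+s$, and $v$ against $u-s$, on $V_s$ gives

$$
F(u,V_s)=F(v,V_s)=:k(s).
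$$

We have $k(s)\le k(0)<\infty$ because $V_0\Subset U$, and $k(s)=0$ for large $s$ because $w$ is bounded. Hence

$$
Q:=\sup_{s>0}\,s\,k(s)^2<\infty .
$$

For almost every $x\in V_0$, the inequality $s\,H(Dv(x))^2\le Q$ holds for all rational $s\in(0,w(x))$. Therefore

$$
w\,H(Dv)^2\le Q\qquad\text{a.e. in }V_0. \tag{4}
$$

**Step 2. $Q=0$.** Fix $s>0$ and define

$$
\theta=1-e^{v/s},\qquad z=v+s\theta,\qquad W=\{x\in U:u>z\}=\{x\in U: w>s\theta\}.
$$

Since $0\le\theta\le 1-e^{-M/s}<1$, we have $V_s\subset W\subset V_0$. The function $z$ is locally Lipschitz in $U$ and equals $u$ on $\partial W$. By the chain rule,

$$
Dz=\theta\,Dv\qquad\text{a.e.}
$$

Using (2), then $s\theta<w$, and then (4), we find that almost everywhere in $W$

$$
s\,H(Dz)^2\ \le\ s\,\theta^2H(Dv)^2\ \le\ \theta\,w\,H(Dv)^2\ \le\ (1-e^{-M/s})\,Q .
$$

Testing $u$ against $z$ on $W$ gives $k(s)\le F(u,W)\le F(z,W)$. Thus

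$$
s\,k(s)^2\le(1-e^{-M/s})\,Q\qquad\text{for every }s>0. \tag{5}
$$

Suppose that $Q>0$, and choose $\delta>0$ with $\delta\,k(0)^2<Q$. Using $k(s)\le k(0)$ for $s\le\delta$ and (5) for $s\ge\delta$, we obtain

$$
Q\le\max\big\{\delta\,k(0)^2,\ (1-e^{-M/\delta})\,Q\big\}<Q,
$$

a contradiction.

**Step 3. $V_0$ is empty.** By Step 2, $k(s)=0$ for all $s>0$. Since $V_0=\bigcup_{j\ge1} V_{1/j}$, it follows that

$$
H(Du)=H(Dv)=0\qquad\text{a.e. in }V_0. \tag{6}
$$

By (3), $\xi\cdot Dw=0$ a.e. in $V_0$. Let $f=\max\{w,0\}$ in $U$ and $f=0$ outside $U$. Then $f$ is Lipschitz on $\mathbb R^n$, has compact support, and satisfies $\xi\cdot Df=0$ a.e. By Fubini's theorem, $f$ is constant, and hence zero, on almost every line parallel to $\xi$. By continuity $f\equiv0$, so $V_0=\emptyset$. ∎

**Remark on the choice of competitor.** Testing $u$ against $v+s$ only gives a tie. To break the tie we shrink the gradient of the competitor by a factor $\theta$. This enlarges the test set from $\{w>s\}$ to $\{w>s\theta\}$, where $H(Dv)$ may be larger. By (4), the bound on $H(Dv)$ worsens only by the factor $\theta^{-1/2}$, which is outweighed by the gain $\theta$. The exponential is chosen so that the same function $\theta$ plays both roles, that is, so that $D(v+s\theta)=\theta\,Dv$.

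## 3. Measurable and nonconvex Hamiltonians

Steps 1 and 2 use $H$ only pointwise, so dependence on $x$ costs nothing. In this section, absolute sub- and superminimizers are defined as before, with $F(f,V)=\|H(\cdot,Df)\|_{L^\infty(V)}$.

**Theorem 2.** *Let $U$ be bounded and open. Let $H:U\times\mathbb R^n\to[0,\infty)$ be Borel measurable and bounded on compact sets, and suppose that*

$$
H(x,\theta p)\le\theta H(x,p)\qquad\text{for }x\in U,\ p\in\mathbb R^n,\ 0\le\theta\le1 .
$$

*Let $u,v\in C(\overline U)$ be absolutely subminimizing and superminimizing, respectively, and let $m=\max_{\partial U}(u-v)$. Then*

$$
H(x,Du)=H(x,Dv)=0\qquad\text{a.e. in }\{u-v>m\}.
$$

*If, in addition, there is a unit vector $\xi$ such that $H(x,p)=0$ implies $\xi\cdot p=0$, then* (1) *holds.*

*Proof.* Let $\varepsilon>0$ and apply the argument of Section 2 to $u$ and $v+m+\varepsilon$. Measurability of $H$ makes $F$ well defined, and boundedness on compact sets gives $k(0)<\infty$. Up to (6), the only other properties of $H$ used are nonnegativity and (2). So (6) holds on $\{u-v>m+\varepsilon\}$. Under the additional hypothesis, the rest of Step 3 shows that this set is empty. Letting $\varepsilon\downarrow0$ along a sequence proves both assertions. ∎

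Theorem 2 contains the comparison statement of [14, Theorem 1.1]. The Hamiltonians there are lower semicontinuous, locally bounded and convex in $p$. They satisfy $H(x,0)=\min_pH(x,p)=0$, and their zero sets lie in a common hyperplane. The definition in [14] admits only competitors that are Lipschitz on the test set, and all three of ours are.

## 4. Exterior domains

**Proposition 3** ([1, Remark 5.4]). *Assume* (H) *and $H^{-1}(0)=\{0\}$. Let $U$ be open, possibly unbounded, with $\partial U$ nonempty and compact. Let $u,v\in C(\overline U)$ be bounded, and absolutely subminimizing and superminimizing, respectively. Then* (1) *holds.*

*Proof.* Normalize as in Section 2. The set $V_0$ may now be unbounded. However, since $\partial U$ is compact, there is $d>0$ with $\operatorname{dist}(\cdot,\partial U)\ge d$ on $V_0$. Boundedness of $V_0$ was used in three places.

*Testing.* Let $z\in\mathrm{Lip}_{\rm loc}(U)$ be bounded, and suppose that the closure of $W=\{u>z\}$ lies in $U$. We claim that $F(u,W)\le F(z,W)$.

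We may assume that the right side is finite. By (2), $H(p)\ge|p|\min_{|q|=1}H(q)$ for $|p|\ge1$, and this minimum is positive. So $Dz$ is essentially bounded on $W$. Put $z_\varepsilon(x)=z(x)+\varepsilon|x|$ and $W_\varepsilon=\{u>z_\varepsilon\}$. Then $W_\varepsilon\Subset U$, so

$$
F(u,W_\varepsilon)\le F(z_\varepsilon,W_\varepsilon)\le F(z_\varepsilon,W).
$$

As $\varepsilon\downarrow0$, the sets $W_\varepsilon$ increase to $W$. Also $F(z_\varepsilon,W)\to F(z,W)$, because $H$ is uniformly continuous on bounded sets. This proves the claim.

The corresponding claim for $v$ follows in the same way, using $z-\varepsilon|x|$. Hence all the tests in Steps 1 and 2 remain valid.

*Finiteness of $k(0)$.* Take $A>\sup|u|$ and

$$
z=A-2A\min\{1,\operatorname{dist}(\cdot,\partial U)/d\}.
$$

This function is bounded and Lipschitz. The set $W=\{u>z\}$ contains $V_0$, and its closure lies in $U$. So $k(0)\le F(u,W)\le F(z,W)<\infty$.

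*The last step.* Now (6) gives $Du=Dv=0$ a.e. in $V_0$. The function $f$ of Step 3 is locally Lipschitz on $\mathbb R^n$ with $Df=0$ a.e., so it is constant. It vanishes on $\partial U\neq\emptyset$, and therefore $V_0=\emptyset$. ∎
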